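# Weibull law for the critical velocity of a matter wave in a long random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A guided condensate crosses a disordered region of length $L$ without dissipation only below a sample-dependent velocity $V_c$. We derive the exact large-$L$ distribution of $V_c$ from the nonlinear Schrödinger equation, for point scatterers and for repulsive obstacles of any width. We prove that $L^{1/\alpha}V_c$ converges to a Weibull law of index $\alpha$. The exponent is fixed by the linear Schrödinger equation, and we evaluate it for dilute scatterers. Estimates based on the highest peak or on the densest cluster of impurities fail in this limit.

## I. Introduction

A superfluid passes an obstacle without friction only if it is slow enough. For a condensate, Landau's argument places the threshold at the speed of sound. In one dimension the stationary flow disappears earlier, at a velocity $V_c$ above which solitons are emitted [1,2]. Such thresholds have been observed with a single barrier [3] and with disorder [4]. For one obstacle, $V_c$ is known in the narrow and wide limits [1,2,5]. For a general repulsive potential there are sufficient conditions for a stationary flow [6,7] and a necessary one [7], but they do not match.

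Albert, Paul, Pavloff and Leboeuf [8] treated $V_c$ in a random potential as an extreme value problem. For smooth disorder they applied a local Landau criterion at the highest peak. For $\delta$ scatterers they merged all impurities within a healing length and kept the strongest merged peak. Both approximations agree with their simulations, and both were later applied to the superfluid fraction [9]. A different picture comes from the theory of the superfluid–insulator transition, where rare long barriers act as Josephson links with power-law distributed couplings [10]. Vosk and Altman [11] obtained such a distribution from a WKB treatment of the barriers.

Here we determine the limit law of $V_c$ without any of these approximations. The result confirms the weak-link picture of Refs. [10,11] and gives its exact exponent.

We set $\hbar$, the atomic mass, the asymptotic density and the chemical potential at rest equal to one. The healing length is then one. A stationary flow $\psi=Ae^{i\theta}$ of velocity $V=A^2\theta'$ obeys

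$$A''=V^2(A^{-3}-A)+2(U-1+A^{2\nu})A,\qquad A(\pm\infty)=1. \tag{1}$$

We allow $1/2\le\nu\le1$, which includes the low density ($\nu=1$) and high density ($\nu=1/2$) regimes. We define $V_c$ as the supremum of the velocities below the sound speed $\sqrt\nu$ for which (1) has a positive solution. We shall also need the linear equation

$$\chi''=2(U-1)\chi . \tag{2}$$

The potential is the restriction to $[0,L]$ of a sequence of independent, identically distributed obstacles, separated by independent exponential gaps of mean $1/\rho$. We make three assumptions.

1. Each obstacle occupies an interval of bounded, possibly zero, width. There $U$ is a nonnegative measure, symmetric about the midpoint.
2. Its integral $\lambda$ has finite moments of all orders. So does $\Lambda$, the largest norm of a transfer matrix of (2) within the obstacle, acting on $(\chi,\chi'/\sqrt2)$.
3. With positive probability the obstacle is *opaque*: the solution of (2) entering with $\chi=1$, $\chi'=0$ stays positive and leaves with $\chi'>0$.

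Poisson $\delta$ scatterers of any strength and density satisfy these assumptions. So do smooth symmetric bumps of any fixed width with exponentially distributed heights $h$, since $\Lambda\le Ce^{C\sqrt h}$ and high bumps are opaque.

Start (2) in a gap with $\chi(0)=1$, $\chi'(0)=0$. Let $\sigma$ be the first later point where either $\chi=0$, or $\chi'=0$ inside a gap, and put $Z=\chi(\sigma)$. For $\delta$ scatterers, $Z$ is the ratio of two successive maxima, set to zero if a node comes first.

**Main result.** *The equation*

$$\mathbb E\,Z^\alpha=1 \tag{3}$$

*has a unique root $\alpha>0$, and there is a constant $0<\mathcal C<\infty$ such that, for all $s>0$,*

$$\lim_{L\to\infty}\mathbb P\big(L^{1/\alpha}V_c>s\big)=\exp(-\mathcal C s^\alpha). \tag{4}$$

Sections II and III give a breakdown criterion for a fixed potential. Section IV proves (3) and (4), and Sec. V evaluates $\alpha$ for point scatterers. We write $x^+=\max(x,0)$ and $\{f,h\}=f'h-fh'$. The constants $C,c>0$ may change from line to line.

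## II. Superfluid flows

Every flow has $A\le1$. Indeed, for $A>1$ the right side of (1) is at least $4(\nu-V^2)A\ln A>0$, which forbids a maximum.

A subsolution satisfies the equation with $\ge$, and a supersolution with $\le$. Since $1$ is a supersolution, monotone iteration gives a solution between $1$ and any smaller subsolution bounded away from zero. A flow is a subsolution for any smaller $V$ or $U\ge0$. Hence flows exist for all $V<V_c$, and $V_c$ is nonincreasing in $U$.

The equation at rest,

$$u''=2(U-1+u^{2\nu})u, \tag{5}$$

obeys a comparison principle [12]: a subsolution $f$ lies below a positive supersolution $u$ if it does so at both ends of an interval. On a maximal interval where $f>u$, the Wronskian $\{f,u\}$ would otherwise increase strictly from a nonnegative to a nonpositive value.

*Response to a wall.* Fix $g\ge20$. A *block* is an interval $[a,b]$ that begins and ends with a free stretch ($U=0$) of length $g$. For $x\in(a,b]$ and $t\ge0$, let $u$ be the solution of (5), positive on $[a,x)$, with $u(a)=1$ and $u(x)=t$. Put $N(x,t)=u'(x)$.

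The function $w=\partial_tu$ solves

$$w''=2[U-1+(2\nu+1)u^{2\nu}]w,\qquad w(a)=0,\quad w(x)=1.$$

Sturm comparison with $u$ shows that this problem is nondegenerate and that $w>0$. Thus $N$ is twice differentiable in $t$, and Green's identity gives

$$\partial_t^2N=4\nu(2\nu+1)\int_a^xu^{2\nu-1}w^3\ge0. \tag{6}$$

At $t=0$, which describes a hard wall at $x$, define

$$p=-N>0,\qquad m=\partial_tN,\qquad S=\partial_t^2N,\qquad \varphi=1/p .$$

Along any solution $u'(y)=N(y,u(y))$, so $\partial_xN+N\partial_tN=2(U-1+t^{2\nu})t$. At $t=0$ this identity and its $t$ derivative read $p'=-mp$ and $m'+m^2-pS=2(U-1)$. Therefore

$$\varphi'=m\varphi,\qquad \varphi''=2(U-1)\varphi+S. \tag{7}$$

The nonlinearity enters only through the source $S\ge0$.

*Bounds on the source and the slope.* Let

$$\ell(x)=1+x-a+U([a,x]),\qquad \Phi(x)=\max\big(1,\sup_{(a,x]}\varphi\big),\qquad \beta=\frac{\nu+1}{2\nu+1}\le\frac34 .$$

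By (6), $w'(y)/w(y)=\partial_tN(y,u(y))\ge m(y)$. Hence $w(y)\le\varphi(y)/\varphi(x)$. Integrating $\{w,u\}'=4\nu u^{2\nu+1}w$ gives $4\nu\int u^{2\nu+1}w\le p$. Hölder's inequality in (6) then yields

$$S\le C\Big(\int_a^x u^{2\nu+1}w\Big)^{\frac{2\nu-1}{2\nu+1}}\Big(\int_a^x w^{2\nu+2}\Big)^{\frac2{2\nu+1}}\le C\ell\,\Phi^{4\beta}\varphi^{-3}. \tag{8}$$

Since $u\le1$, the ratio $z=w'/w$ obeys $z'\le2U+4-z^2$. This gives $m\le2\coth[2(x-a)]+2U([a,x])$.

In the initial free stretch $u$ is concave, so $\varphi\le x-a$. There $\{w,u'\}$ is constant, so $m=-w'(a)u'(a)/p>0$. Using also $\varphi''\ge-2\varphi$, we obtain throughout the block

$$-2\ell\Phi\le\varphi'\le3\ell\max(1,\varphi). \tag{9}$$

From now on these functions carry an index $-$. Their mirror images, built from the end $b$, carry an index $+$; in particular $\varphi_+'=-m_+\varphi_+$. We put

$$B_\pm=\ell_\pm^3\Phi_\pm^\beta,\qquad Y_\pm=\varphi_\pm+(\mp\varphi_\pm')^+,\qquad \ell=\ell_-(b).$$

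*Transport of Wronskians.* Let $\chi$ be $\varphi_+$, or a solution of (2) that is positive on $(y,x)$. Then

$$\{\varphi_-,\chi\}(x)\le\{\varphi_-,\chi\}(y)^++C\sup_{[y,x]}B_-\big[\chi+(-\chi')^+\big]. \tag{10}$$

The first term on the right can be dropped if $y=a$ or $\chi(y)=0$.

To prove this, note that $\{\varphi_-,\chi\}'\le\chi S_-$. Integrate from the last point of $[y,x]$ where $\varphi_-\le\Phi_-^\beta$, or from $y$ if there is none. Such a point exists when $y=a$, and (9) bounds the Wronskian there by the second term. Beyond that point (8) gives $S_-\le CB_-/\ell_-^2$, and $\int\ell_-^{-2}\le1$.

## III. A criterion for arbitrary repulsive barriers

We now show that a small critical velocity is determined by

$$W=\{\varphi_-,\varphi_+\}=\frac{m_-+m_+}{p_-p_+},\qquad W^*=\sup_{(a,b)}W. \tag{11}$$

*Upper bound.* Let $A$ solve (1). If $A^4\le V$, then $V^2A\le V^3/A^3$. Otherwise $V^2A\le2VA^{2\nu+1}$. In both cases $\hat A=(1-V)A$ and $j=V(1-V)^{5/2}$ satisfy

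$$\hat A''\ge j^2/\hat A^3+2(U-1+\hat A^{2\nu})\hat A .$$

Fix a point $x$ that is not an atom of $U$. Let $\Theta'=j/\hat A^2$ with $\Theta(x)=0$. For $|\tau|\le\pi/2$, the function $f=\hat A\cos(\Theta-\tau)$ is a subsolution of (5) wherever it is positive. Comparison and the convexity (6) give

$$f'(x)\ge N(x,f(x))\ge-p_-+m_-f(x).$$

Optimizing over $\tau$, and repeating the argument from $b$, we find

$$\big[(m_\pm\hat A\pm\hat A')^+\big]^2+j^2/\hat A^2\le p_\pm^2 .$$

The Cauchy–Schwarz inequality gives $j(m_-+m_+)\le p_-p_+$. For every block, therefore,

$$V(1-V)^{5/2}\,W^*\le1\qquad(V<V_c). \tag{12}$$

*Lower bound.* On a block, minimize

$$\int_a^b\Big[\tfrac12|\psi'|^2+(U-1)|\psi|^2+\frac{|\psi|^{2\nu+2}}{\nu+1}\Big],\qquad\psi(a)=1,\quad\psi(b)=i.$$

Write the minimizer as $\psi=f_1+if_2=Ae^{i\theta}$. Taking absolute values of $f_1,f_2$ and projecting on the unit disc do not raise the energy. We may thus assume $f_1,f_2\ge0$ and $A\le1$.

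Both components solve $f''=2(U-1+A^{2\nu})f$, so they are positive inside the block. The phase increases from $0$ to $\pi/2$, with a constant current $J=A^2\theta'\le\pi/(4g)$.

If disjoint blocks cover the support of $U$, then

$$V_c\ge(1-7/g)^2\min_{\rm blocks}J. \tag{13}$$

To see this, extend $A$ by $1$ outside the blocks. In the initial free stretch $f_1$ is concave and positive. Hence $A'(a)\ge-1/g$, and $A\ge1-1/g$ on $[a,a+1]$. The end $b$ is symmetric. With $e$ running over all ends of blocks, set

$$\bar A=\Big(1-\frac7g\Big)\Big[A-\frac1{2g}\sum_e\big((1-|x-e|)^+\big)^2\Big].$$

Let $V$ be the right side of (13). Inside a block and farther than $1$ from its ends, substitution shows that $\bar A$ is a subsolution of (1). Everywhere else $U=0$, the kinks of $\bar A$ are convex, $\bar A''\ge-6/g$, and $1/2\le\bar A\le1-7/g$. There the right side of (1) is at most $8V^2-7/g\le-6/g$.

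A solution therefore lies between $\bar A$ and $1$. Far from the blocks the right side of (1) is negative on $[1/2,1)$, so this bounded solution tends to $1$. This proves (13).

*Matching the two bounds.* Let $u$ be the solution with a wall at $x$. It lies above the subsolution $A\sin(\theta(x)-\theta)/\sin\theta(x)$. Comparing slopes at $x$ gives

$$J\varphi_-\le f_2. \tag{14}$$

It also lies below the supersolution $F=f_1+f_2\le A(1+\theta)$. Integrating the derivative of $\{A\sin(\theta-\theta(y)),u\}$ from $y$ to $x$ then gives

$$A(x)\sin[\theta(x)-\theta(y)]\le\varphi_-(x)\Big[J(1+\theta(y))+2\int_y^xA^{2\nu+2}\Big]. \tag{15}$$

We claim that, for every small $\eta>0$,

$$\frac1J\le(1+C\eta)(W^*)^++C_\eta\,\ell^6\,\Pi^\beta,\qquad \Pi=\sup_x\Phi_-(x)\Phi_+(x). \tag{16}$$

Let $y_1$ and $y_2$ be the points where $\theta=\eta$ and $\theta=\pi/2-\eta$.

Suppose first that $\int_{y_1}^{y_2}A^{2\nu+2}\le\eta J$. On the interval $I$ where $\pi/6\le\theta\le\pi/3$, Eqs. (14) and (15) with $y=y_1$ give $(1-C\eta)f_2\le J\varphi_-\le f_2$. The same holds for $f_1$ and $\varphi_+$. Now $W/(\varphi_-\varphi_+)$ is the derivative of $\ln(\varphi_-/\varphi_+)$, and $\int_IJ/(f_1f_2)=\ln3$. Hence

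$$\ln3-C\eta\le\int_I\frac W{\varphi_-\varphi_+}\le(1+C\eta)JW^*\ln3,$$

which proves (16) in this case.

Otherwise some $y_0\in[y_1,y_2]$ has $A(y_0)\ge h:=(\eta J/\ell)^{1/(2\nu+2)}$. Since $\theta(y_0)\ge\eta$, some $y<y_0$ has $A(y)^2\le J\ell/\eta$. If $A(y)\ge h/4$, these relations already give $1/J\le C_\eta\ell^6$.

If $A(y)<h/4$, let $x\le y_0$ be the first point after $y$ where $A=h$. From $(F'/F)'\le2U$ and $F'(a)\le J$ we get $F'/F\le2\ell$. Since $A\le F\le\sqrt2A$, we have $A^2\le8A(y)^2<h^2$ on $[y,y+1/(4\ell)]$. Thus $\theta(x)-\theta(y)\ge\eta/(32\ell^2)$.

Equation (15) now gives $\Phi_-(y_0)\ge c_\eta h/(\ell^2J)$, and the same bound holds for $\Phi_+(y_0)$. So $\Pi\ge c_\eta\ell^{-5}J^{-1/\beta}$, which completes the proof of (16).

## IV. A series of random obstacles

*The exponent.* Put $k=\sqrt2$, $\chi=R\cos\vartheta$ and $\chi'=-kR\sin\vartheta$, as in the phase formalism for random Schrödinger operators [13]. In a gap $R$ is constant and $\vartheta'=k$. A node occurs when $\vartheta$ reaches $\pi/2$. An obstacle multiplies $R$ by a factor in $[1/\Lambda,\Lambda]$. It maps $\vartheta$ to $T(\vartheta)$, with $0<T'\le\Lambda^2$.

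By symmetry, its transfer matrix on $(\chi,\chi')$ has the form $\begin{pmatrix}t_1&t_2\\t_3&t_1\end{pmatrix}$. If $T(\vartheta)<\vartheta$ for some $|\vartheta|<\pi/2$, that solution has no node in the obstacle, so $t_2\ge0$. The slope $z=\chi'/\chi$ changes by $(t_3-t_2z^2)/(t_1+t_2z)$. By continuity, the angles that the obstacle lowers form a symmetric open interval. It is nonempty exactly when the obstacle is opaque.

Let $\vartheta_*>0$ be the essential supremum of its half-width. Call an angle *central* if $|\vartheta|\le\vartheta_*-\delta$. A noncentral angle is lowered by at most $\epsilon=\min[\pi,(1+\Lambda^2)\delta]$.

Let $E_n$ be the event that $\chi$ crosses $n$ obstacles without a node and enters none at a central angle. On $E_n$ the gaps $d_i$ satisfy $k\sum d_i\le\pi+\sum\epsilon_i$. For any initial angle and any $s>0$,

$$\mathbb E\big[(\Lambda_1\cdots\Lambda_n)^q;E_n\big]\le e^{\pi s}\Big(\frac{\rho}{\rho+ks}\,\mathbb E\,\Lambda^qe^{s\epsilon}\Big)^n. \tag{17}$$

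Given $q$, we take $s$ large and then $\delta$ small, so that the factor in parentheses is at most $1/2$.

Start from $R=1$ and an angle $\vartheta$. Let $R_j$ be the amplitude after $j$ obstacles, set to zero after a node. Let $R_j^0$ be the same amplitude, set to zero after $\sigma$. We claim that

$$\Sigma(q):=\sup_\vartheta\sum_{j\ge0}\mathbb E_\vartheta(R_j^0)^q\le C_q(1+\mathbb EZ^q). \tag{18}$$

With positive probability an obstacle has $\Lambda\le C$ and lowers all central angles by at least $c$. A bounded number of such obstacles, with short gaps, moves any central angle below the central interval. A long gap then brings it to zero. This has two consequences.

- After each central entry, with probability at least $c$, the point $\sigma$ follows within a bounded number of obstacles and $Z\ge cR$. The expected sum of $R^q$ over central entries before $\sigma$ is thus at most $C\,\mathbb E_\vartheta Z^q$.
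- From the angle $0$, any other central angle $\vartheta$ is reached in a gap before $\sigma$, with probability and amplitude at least $c$. Hence $\mathbb E_\vartheta Z^q\le C\,\mathbb EZ^q$ for central $\vartheta$.

By (17), the stretches before, between and after central visits change these estimates only by constants. This gives (18).

Clearly $\Sigma(0)<\infty$ (with $0^0=0$), since every gap longer than $\pi/k$ produces a node. If $\Sigma(q)<\infty$, the Markov property gives

$$\sup_\vartheta\mathbb E_\vartheta(R_n^0)^q\le\Sigma(q)\,[1-1/\Sigma(q)]^n.$$

For a large $n$ this is below $1$. By Hölder's inequality it stays below $1$ when $q$ increases slightly, so $\Sigma$ stays finite. Thus $\Sigma$ is finite exactly on an interval $[0,q_c)$, and $\mathbb EZ^q\le\Sigma(q)$ there. If $q_c<\infty$, (18) and monotone convergence force $\mathbb EZ^q\to\infty$ as $q\uparrow q_c$.

The same divergence holds if $q_c=\infty$, because $\mathbb P(Z>1)>0$. Indeed, an opaque obstacle has $t_3>0$ and $t_1^2=1+t_2t_3\ge1$. Placed between a short gap and a long one, it gives $Z>1$. This value is a nonconstant analytic function of the short gap, so $\ln Z$ is not lattice distributed.

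The convex function $\mathbb EZ^q$ starts from $\mathbb P(Z>0)<1$. Hence (3) has a unique positive root, and $\alpha<q_c$. When $Z>0$ the process starts afresh at $\sigma$. Summing the resulting geometric series gives

$$\sup_\vartheta\sum_j\mathbb E_\vartheta R_j^q<\infty\qquad(0<q<\alpha). \tag{19}$$

*Moments in a block.* Cut the sequence of obstacles at every gap longer than $2g$, and add free stretches of length $g$ to both ends of each group. The resulting blocks are disjoint, independent and identically distributed, with a reflection-invariant law. The number $K$ of obstacles in a block is geometric. Constants may now depend on $g$.

Let $x_i$ be the right edge of obstacle $i$, and $x_0=a$. Cell $i$ is $(x_{i-1},x_i]$, and the final free stretch is cell $K+1$. Give cell $i$ the weight $\omega_i=1+\text{length}+\lambda_i+\Lambda_i$. Let $l_i$ and $\tilde l_i$ be the total weights to the left and to the right of $x_i$. The total weight of a block has all moments.

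We call the part of the block beyond $x_i$ a *remainder*. Given $K\ge i$, it is independent of the first $i$ cells, and its law does not depend on $i$. Define

$$H_i=Y_-(x_i)+l_i^{12}\Phi_-(x_i)^\beta,\qquad \tilde H_i=Y_+(x_i)+\tilde l_i^{\,12}\Phi_+(x_i)^\beta,\qquad H_0=1 .$$

The value $Y_-(x)$ is the larger of the two Wronskians $\{\varphi_-,\chi\}(x)$ with data $(\chi,\chi')=(0,-1)$ and $(1,-1)$ at $x$. For $x$ in cell $i+1$, continue these solutions backwards to a node or to $x_i$, and apply (10). The supremum $\bar Y$ of $Y_-$ over the cell satisfies

$$\bar Y\le C\omega_{i+1}^4\big[Y_-(x_i)+l_i^3\Phi_-(x_i)^\beta+l_i^3\bar Y^\beta\big],$$

where the quantities at $x_0$ are read as $1$. Since $\beta\le3/4$, this inequality and its mirror image give

$$\sup_{\text{cell }i+1}Y_-\le C\omega_{i+1}^{16}H_i,\qquad \sup_{\text{cell }i}Y_+\le C\omega_i^{16}\tilde H_i. \tag{20}$$

By induction, the supremum of $Y_-$ over the first $n$ cells has all moments for each fixed $n$.

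Continuing backwards from $x_j$ to a node or to $a$ gives instead

$$Y_-(x_j)\le C\max_{1\le i\le j}l_i^4\,\Phi_-(x_i)^\beta\,\bar R_{j-i}.$$

Here $\bar R_{j-i}$ is the larger of the two backward amplitudes after obstacles $j,\dots,i+1$, each set to zero after a node. It is independent of the first $i$ cells, and by reflection its $q$th moments are summable for $q<\alpha$.

Let $M_n=\Phi_-(x_{\min(n,K)})$ and $q<\alpha$. Equations (19), (20) and Hölder's inequality yield

$$\mathbb EM_n^q\le C+C\sum_{i<n}\mathbb E[H_i^q;K\ge i]\le C+C\,\mathbb E\big[Kl_K^{12q}M_n^{\beta q}\big]\le C+C(\mathbb EM_n^q)^\beta .$$

So $\mathbb EM_n^q$ is bounded uniformly in $n$. Equation (20) extends this bound to the last cell.

On cell $i\le K$, (9) and (20) bound $\Phi_-\Phi_+$ by the product of the independent variables $Cl_i^{16}\Phi_-(x_i)$ and $\tilde l_i^{\,12}\Phi_+(x_i)$. On the last cell $\Phi_+\le g$. Summing over cells, we conclude that

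$$\Phi_-(b),\quad\Phi_+(a),\quad\Pi\quad\text{have finite moments of all orders below }\alpha. \tag{21}$$

Call a variable *light* if it has a finite moment of some order above $\alpha$. Its tail is then $o(t^{-\alpha})$. Since $\beta<1$, the variables $B_-(b)$, $B_+(a)$ and the last term of (16) are light.

*Tail of a Wronskian at a fixed point.* We use Goldie's implicit renewal theorem [14, Theorem 2.3], which builds on work of Kesten [15]. Suppose that $Z\ge0$, $\mathbb EZ^\alpha=1$ and $\mathbb EZ^\alpha(\ln Z)^+<\infty$, and that $\ln Z$ given $Z>0$ is not lattice distributed. Let $D\ge0$ be independent of $Z$. If the following integral converges absolutely, then

$$\lim_{t\to\infty}t^\alpha\mathbb P(D>t)=\frac1{\mathbb EZ^\alpha\ln Z}\int_0^\infty\big[\mathbb P(D>t)-\mathbb P(ZD>t)\big]t^{\alpha-1}dt. \tag{22}$$

Place the origin at the start of a remainder. Let $\chi$ solve (2) with data $X$ at $0$ and be positive just to the right. Put $Q_X=\{\chi,\varphi_+\}(0)$ and $Z_X=\chi(\sigma)$. Since $g>\pi/k$, we have $\sigma<b$.

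The Wronskian $\{\chi,\varphi_+\}$ decreases on $[0,\sigma]$. Its positive part at $\sigma$ is $Z_XD_\sigma$, where $D_\sigma=(-\varphi_+'(\sigma))^+$. Counting obstacles from the origin, the mirror image of (10) gives

$$0\le Q_X^+-Z_XD_\sigma\le C|X|\max_jR_j^0\,\tilde l_j^{\,4}\Phi_+(x_j)^\beta .$$

In each term $R_j^0$ is independent of the remainder beyond $x_j$. By (21) and $\alpha<q_c$, the maximum is light.

Define $D=(-\varphi_+'(0))^+$ if the first gap is at most $g$, and $D=0$ otherwise. When $Z_X>0$, the medium beyond $\sigma$ defines a fresh remainder. Let $D'$ be its value of $D$. When $Z_X=0$, let $D'$ be an independent copy of $D$. In this way $D'$ is independent of $Z_X$.

To compare $D_\sigma$ with $D'$, note that at most $\pi/(2k)$ of the gap containing $\sigma$ lies before $\sigma$. There are three cases.

- At most $g$ of this gap lies after $\sigma$. The two remainders end at the same point, and $D_\sigma=D'$.
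- More than $g$ lies after $\sigma$, but the whole gap is at most $2g$. Then $D'=0$. The solution restarted at $\sigma$ has a node in this gap, so (10) gives $D_\sigma\le CB_+(\sigma)$, a light variable of the fresh remainder.
- The gap exceeds $2g$. Then $D'=0$ and $\sigma$ lies in the final free stretch, where $0<D_\sigma\le C$.

Consequently, for some $q>\alpha$ and uniformly in $X$,

$$Q_X^+=Z_XD'+\mathcal E_X,\qquad \mathcal E_X\ge0,\qquad \mathbb E\,\mathcal E_X^q\le C|X|^q. \tag{23}$$

Take $X=(1,0)$. Since $Z=0$ when the first gap exceeds $g$, we have $0\le D-ZD'\le\mathcal E_X$. The difference is strictly positive in the third case, which has positive probability.

By (9) and (21), $D$ has all moments below $\alpha$. It follows that

$$0<\mathbb E[D^\alpha-(ZD')^\alpha]<\infty .$$

For $\alpha\le1$ finiteness follows from subadditivity. For $\alpha>1$ it follows from Hölder's inequality applied to $\mathcal E_XD^{\alpha-1}$. This expectation is $\alpha$ times the integral in (22), whose integrand is nonnegative. Hence $\mathbb P(D>t)\sim c_Dt^{-\alpha}$ with $0<c_D<\infty$.

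Dominated convergence in (23) now gives

$$\lim_{t\to\infty}t^\alpha\,\mathbb P(Q_X>t)=c_D\,\mathbb EZ_X^\alpha. \tag{24}$$

This also holds for random $X$ that has all moments and is independent of the remainder. The choices $X=(0,1)$ and $(1,1)$ show that $\mathbb P(\tilde H_i>t\mid K\ge i)\le Ct^{-\alpha}$.

*Tail of $W^*$.* Apply (24) with $X=(\varphi_-,\varphi_-')(x_n)$, which has all moments by (9) and (20). The limit

$$c_n=\lim_{t\to\infty}t^\alpha\,\mathbb P\big(W(x_n)>t,\ K\ge n\big)$$

exists and is finite. Moreover $c_1>0$. Indeed, $m_->0$ in the initial free stretch, and by (7) it remains positive after an opaque obstacle. A long gap then gives $Z_X>0$.

We compare $W^*$ with $W(x_n)$. On $\{K<n\}$, $W^*$ has all moments, by (9) and (20). On $\{K\ge n\}$, apply (10) with $\chi=\varphi_+$ to the right of $x_n$, and its mirror image to the left. The error on the left is at most $CB_+(a)\sup_{(a,x_n]}Y_-$, which is light. The error from the last cell is at most $CB_-(b)$, which is also light. By (20),

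$$W^*\le W(x_n)^++C\max_{n<i\le K}l_i^{19}\Phi_-(x_i)^\beta\tilde H_i+\text{a light variable}.$$

By independence, the middle term exceeds $\varepsilon t$ with probability at most $(\varepsilon t)^{-\alpha}\delta_n$, where

$$\delta_n=C\sum_{i>n}\mathbb E\big[l_i^{19\alpha}\Phi_-(x_i)^{\alpha\beta};K\ge i\big].$$

The series converges by (21), so $\delta_n\to0$. We have shown that

$$c_n\le\liminf_{t\to\infty} t^\alpha\mathbb P(W^*>t)\le\limsup_{t\to\infty} t^\alpha\mathbb P(W^*>t)\le(1-2\varepsilon)^{-\alpha}c_n+\varepsilon^{-\alpha}\delta_n .$$

Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $t^\alpha\mathbb P(W^*>t)$ has a finite positive limit.

*The limit law.* By the law of large numbers, the number of blocks in $[0,L]$ is asymptotically proportional to $L$. Hence, for some $0<\mathcal C_g<\infty$,

$$\mathbb P\Big(\max_{\rm blocks}W^*\le L^{1/\alpha}/s\Big)\to\exp(-\mathcal C_gs^\alpha).$$

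The largest of the light terms in (16) is $o(L^{1/\alpha})$ in probability. Monotonicity in $U$ lets us remove or complete the block cut by $x=L$.

We now use (12), (13) and (16), and send $\eta\to0$ after $L\to\infty$. Every limit point of $\mathbb P(L^{1/\alpha}V_c>s)$ lies between

$$\exp\big[-\mathcal C_g(1-7/g)^{-2\alpha}s^\alpha\big]\qquad\text{and}\qquad\exp(-\mathcal C_gs^\alpha).$$

This holds for every $g\ge20$, while $V_c$ does not depend on $g$. Thus $\mathcal C_{g'}\le\mathcal C_g(1-7/g)^{-2\alpha}$ for all $g$ and $g'$. So $\mathcal C_g$ converges, as $g\to\infty$, to a constant $\mathcal C\in(0,\infty)$. This proves (4).

The opacity assumption is necessary. Without it no obstacle lowers the angle, and (17) gives (19) and (21) for all orders. Since $W^*\le6\ell\Pi$ by (9), $1/J$ then has all moments. In that case $L^\varepsilon V_c\to\infty$ in probability for every $\varepsilon>0$.

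## V. Point-like scatterers

Consider $U=\lambda\sum_i\delta(x-x_i)$, with Poisson positions of density $\rho$. A scatterer acts by $\tan T(\vartheta)=\tan\vartheta-\sqrt2\lambda$. It multiplies $R$ by $r(\vartheta)$, where

$$r^2=\cosh2\kappa+\sinh2\kappa\,\cos2(\vartheta-\vartheta_0),\qquad\sinh\kappa=\lambda/\sqrt2,\qquad -\pi/4<\vartheta_0<0 .$$

Laplace's integral for the Legendre function $P_{q/2}$ gives

$$\Gamma(q):=\frac\rho k\int_{-\pi/2}^{\pi/2}r^q\,d\vartheta=\frac{\pi\rho}{\sqrt2}\,P_{q/2}(1+\lambda^2).$$

The angle at the next scatterer has density at most $\rho/k$, so $\mathbb ER_j^q\le\Gamma(q)^j$. Each gap contains at most one maximum of $\chi$ before a node. Hence $\sum_j\mathbb ER_j^\alpha\ge\sum_n(\mathbb EZ^\alpha)^n=\infty$, which forces $\Gamma(\alpha)\ge1$. Since $r\le e^\kappa$, we obtain for all parameters

$$P_{\alpha/2}(1+\lambda^2)\ge\frac{\sqrt2}{\pi\rho},\qquad \alpha\ge\frac1\kappa\ln\frac{\sqrt2}{\pi\rho}. \tag{25}$$

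The first bound becomes exact as $\rho\to0$ at fixed $\lambda$. Choose a small interval $I\subset(-\pi/2,0)$ around $\vartheta_0$ such that $T(I)$ lies to the left of $I$. A solution that enters every scatterer at an angle in $I$ never reaches $\sigma$. The finiteness of $\Sigma(\alpha)$ therefore requires

$$e^{-\pi\rho/k}\,\frac\rho k\int_Ir^\alpha\,d\vartheta<1.$$

By (25), $\alpha\to\infty$, so $I$ carries almost all of the integral $\Gamma(\alpha)$. Thus $\Gamma(\alpha)\to1$. Laplace's method gives $\Gamma(q)\sim\rho\,e^{q\kappa}\sqrt{\pi/[q(1-e^{-4\kappa})]}$, and so

$$\kappa\alpha=\ln\frac1\rho+\frac12\ln\Big[\frac{1-e^{-4\kappa}}{\pi\kappa}\ln\frac1\rho\Big]+o(1). \tag{26}$$

We can now compare with the box model of Ref. [8]. Its fullest box holds about $\ln L/\ln\ln L$ scatterers, and a single peak of large strength $\lambda_{\rm e}$ has $V_c\simeq1/(2\lambda_{\rm e})$. That model therefore predicts $V_c\simeq\ln\ln L/(2\lambda\ln L)$. By (4), this overestimates $V_c$ by a power of $L$, for every $\lambda$ and $\rho$. The physical reason is that $n$ coincident scatterers reduce the current only as $1/n$, whereas $n$ suitably spaced ones reduce it exponentially.

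The decay can nevertheless be slow. For the parameters $\lambda=\rho=0.1$ of Ref. [8], Eq. (25) gives $\alpha>21$. Our result does not conflict with the accuracy of the box model at the lengths simulated there.

## VI. Discussion

Strong or dense scatterers should be the most favorable case for an experiment, because the bound (25) forces a large $\alpha$ when they are weak and dilute. A random pattern of optical barriers could be swept through an elongated condensate, as was done with one barrier in Ref. [3]. Equation (4) then offers a test with no adjustable exponent. The same $\alpha$ governs the decay of the median, $V_c\sim[\ln2/(\mathcal CL)]^{1/\alpha}$, and the shape of the distribution. It is also the same in the low and high density regimes, since $\nu$ does not enter (3).

In conclusion, the critical velocity of a long sample follows a Weibull law, and its relative fluctuations do not vanish as $L$ grows. Blocks with a bounded number of obstacles have a $1/J$ with all moments, so the bottleneck involves more and more obstacles. This holds even for slowly varying bumps of unbounded height, where the local Landau criterion would give $V_c=0$ as soon as one peak exceeds the chemical potential.

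We have not obtained $\mathcal C$ in closed form, nor a rate of convergence. The proof concerns the existence of stationary mean-field flows, and it uses repulsive obstacles separated by free gaps. Extending it to Gaussian fields and optical speckle would require a different way to split the medium into independent blocks.
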